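# A Birman exact sequence for all one-relator groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=F/R$ be a one-relator group. Shpilrain asked for the kernel of the natural map $\rho:\mathrm{Stab}(R)\to\mathrm{Aut}(G)$, and showed that under a strong small cancellation hypothesis it consists of the conjugations by elements of $R$. We determine the kernel for every relator. If the relator lies in no proper free factor, the kernel modulo these conjugations is an explicit subgroup of $G$. This subgroup is a finitely generated free group or a closed surface group, and it is trivial when $G$ has torsion. In rank at least three we give a necessary and sufficient condition for Shpilrain's conclusion.

## 1. Introduction

Let $F$ be free of finite rank $n\ge2$. Let $R$ be the normal closure of an element $r\ne1$, and put $G=F/R$. Bars denote images in $G$, and $\mathrm{ad}_g(x)=gxg^{-1}$. Put
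$$N=\ker\rho=\{\varphi\in\mathrm{Aut}(F):\varphi(x)\equiv x \bmod R\text{ for all }x\in F\},$$
$$\mathrm{Inn}_R=\{\mathrm{ad}_s:s\in R\},\qquad K=N/\mathrm{Inn}_R .$$

### Previous results

Shpilrain [Sh, Theorem 1.1] proved that $K=1$ if $n\ge3$, the relator satisfies $C'(\lambda)$ with $\lambda\le1/6$, and every cyclic subword of $r$ of length at least $(1-3\lambda)|r|$ has a 2-connected Whitehead graph. He also treated the case $n=2$, $R\le[F,F]$. The other results I know of also concern special relators.

* For surface relators, the kernel is given by the Birman exact sequence [Bi, Ko]. Adian, Grunewald, Mennicke and Talambutsa [AGMT] give explicit automorphisms in the orientable case.
* Kapovich, Schupp and Shpilrain [KSS] showed that $\mathrm{Stab}(R)=\mathrm{Inn}(F)$ for generic $r$.
* Logan [Lo] determined the outer automorphism groups of two-generator one-relator groups with torsion. In rank two, Gardam, Kielak and Logan [GKL] relate the JSJ decomposition of $G$ to the relator.
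* Day and Putman [DP] treated primitive $r$.

### New results

Call $r$ *filling* if it lies in no proper free factor of $F$. Suppose first that $r$ is filling and not a proper power.

By a theorem of Magnus, each $\varphi\in N$ satisfies $\varphi(r)=g^{-1}r^{\varepsilon}g$ for some $g\in F$ and a unique *sign* $\varepsilon=\pm1$. The element $g$ is unique up to left multiplication by powers of $r$. Since $\varphi$ acts trivially on $G$, the formula
$$\delta(\varphi)=\bar g$$
defines a homomorphism $\delta:N\to G$ which kills $\mathrm{Inn}_R$.

In the canonical cyclic JSJ tree of $F$ relative to $r$ (see §2), $r$ fixes exactly one vertex $v_0$ (see §3). Let $V$ be its stabilizer, and let $c_1,\dots,c_k$, $k\ge0$, generate the incident edge groups in the quotient graph of groups. Let $H$ be the image of $V$ in $G$. Either $V$ is *rigid*, or $V=\pi_1\Sigma$ for a compact surface $\Sigma$ with boundary curves $r,c_1,\dots,c_k$. In the second case $H=\pi_1S$, where $S$ is $\Sigma$ with a disc attached along $r$.

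**Theorem A.** *Let $r$ be filling.*

1. *If $r$ is not a proper power, then $\delta$ induces an isomorphism from $K$ onto the subgroup*
$$P=\begin{cases}H=\pi_1S&\text{in the surface case},\\ Z(H)\cap\langle\bar c_1\rangle\cap\dots\cap\langle\bar c_k\rangle&\text{in the rigid case}.\end{cases}$$
*In the rigid case $P$ is trivial or infinite cyclic, and it is trivial unless $V$ has rank two.*
2. *If $r$ is a proper power, then $K=1$.*

Call an element of $F$ *pinched* if it is conjugate to

* $uv$, where $F=A*B$ with $A,B\neq1$, $u\in A$ and $v\in B$; or
* $tut^{\pm1}v$, where $F=A*\langle t\rangle$ and $u,v\in A$.

Here $u$ or $v$ may be trivial. The next theorem replaces Shpilrain's hypotheses by the exact condition.

**Theorem B.** *Let $n\ge3$ and let $r\neq1$ be arbitrary. Then $\ker\rho=\mathrm{Inn}_R$ if and only if $R$ contains no nontrivial pinched element.*

If $r$ is not filling, write $F=A*B$, where $A$ is the smallest free factor containing $r$ and $B$ has basis $t_1,\dots,t_q$. Let $N_A$ be the kernel of $\rho$ for the pair $(A,r)$, extended by the identity on $B$. Theorem A describes $N_A$ if $A$ has rank at least two. If $A=\langle a\rangle$ and $r=a^m$, then $N_A$ is trivial for $|m|\ge3$ and is generated by $a\mapsto a^{-1}$ otherwise.

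Let $E\le\mathrm{Aut}(F)$ be the pointwise stabilizer of $A$. Let $L$ be the normal closure in $E$ of the single automorphism $t_1\mapsto t_1r$ which fixes $A$ and the other $t_i$.

**Theorem C.** *Suppose $r$ is not filling. Then $N\cap E=L$. If $r$ is not primitive, then $N=\mathrm{Inn}_R\cdot L\cdot N_A$. If $r$ is primitive, then $N$ is generated by these three groups and the automorphisms $r\mapsto t_irt_i^{-1}$ which fix $B$ pointwise.*

The primitive case overlaps with [DP] and is included for completeness.

Put $\mathrm{Out}(F,r)=\mathrm{Stab}(R)/\mathrm{Inn}(F)$. This is the group of outer automorphisms preserving the conjugacy class of $\langle r\rangle$. The *primitivity rank* $\pi(r)$ is the least rank of a subgroup of $F$ containing $r$ as a non-primitive element. Theorem A, combined with results of Kapovich–Weidmann and Linton, gives the following.

**Corollary D.** *Let $r$ be filling, and put $P=1$ if $r$ is a proper power. There is an exact sequence*
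$$1\to P/Z(G)\to\mathrm{Out}(F,r)\to\mathrm{Out}(G).$$
*If $\pi(r)\ne2$, the image of the last map has finite index. In particular, for every filling $w$ and every $m\ge2$, the group $\mathrm{Out}(F,w)$ embeds with finite index in $\mathrm{Out}(F/\langle\langle w^m\rangle\rangle)$.*

## 2. Results we quote

**One-relator groups.** For (O1)–(O4) see [LS, §§II.5, IV.5] and [Ne].

**(O1)** (Freiheitssatz.) If $r$ is filling, then $R$ meets every proper free factor trivially.

**(O2)** (Magnus.) Elements of a free group with the same normal closure are conjugate up to inversion.

**(O3)** If $r$ is not a proper power, then $G$ is torsion-free. If $r=w^m$ with $m\ge2$ and $w$ not a proper power, then $\langle\bar w\rangle$ is malnormal of order $m$, and every torsion element is conjugate into it.

**(O4)** If $G$ is free, then $r$ is primitive. If $r$ is filling, then $G$ is freely indecomposable.

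**(O5)** (Murasugi [Mu], Pietrowski [Pi].) If $n\ge3$, then $Z(G)=1$. If $G$ is non-abelian, then $Z(G)$ is trivial or infinite cyclic. If $G$ is non-cyclic, $Z(G)\ne1$ and $G^{ab}\not\cong\mathbb Z^2$, then
$$G\cong\langle a_1,\dots,a_m\mid a_i^{p_i}=a_{i+1}^{q_i},\ 1\le i<m\rangle$$
with $m\geq2$ and all $p_i,q_i\ge2$.

**Free groups.**

**(F1)** (Nielsen.) Abelianization gives $\mathrm{Out}(F_2)\cong GL_2(\mathbb Z)$. Primitive elements of $F_2$ with the same homology class are conjugate. An automorphism of $F(c,b)$ fixing $c$ sends $b$ to some $c^ib^{\pm1}c^j$.

**(F2)** (Baumslag–Taylor [BT].) The kernel of $\mathrm{Out}(F_j)\to GL_j(\mathbb Z)$ is torsion-free.

**(F3)** (Dyer–Scott [DS].) For an automorphism of $F$ of order two, there is a basis in which it inverts a basis element or interchanges two basis elements.

**(F4)** (Shenitzer [She], Swarup [Sw].) The edge group of a nontrivial one-edge splitting of $F$ over $\mathbb Z$ lies in a proper free factor.

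**(F5)** (Wilton [Wi].) If $F$ is the fundamental group of a finite graph of groups with infinite cyclic edge groups, then some vertex group splits freely relative to its incident edge groups.

**The relative JSJ tree** (Cashen [Ca]; see also [GL15, §3.3]). Let $r$ be filling and not a proper power. There is a minimal simplicial $F$-tree $T$, possibly a point, with infinite cyclic edge stabilizers, in which $r$ is elliptic, and which has the following properties.

**(J1)** For each $\varphi\in\mathrm{Stab}(R)$ there is an automorphism $f_\varphi$ of $T$ with $f_\varphi(gx)=\varphi(g)f_\varphi(x)$.

**(J2)** Every edge joins a vertex with cyclic stabilizer to a vertex with non-cyclic stabilizer. The edge stabilizer is maximal cyclic in the latter.

**(J3)** Let $U$ be a non-cyclic vertex group. Its *peripheral subgroups* are the incident edge groups and the conjugates of $\langle r\rangle$ lying in $U$. Either $U$ is the fundamental group of a compact surface whose boundary subgroups are exactly the peripheral subgroups, or $U$ is *rigid*. Rigid means that $U$ has no nontrivial splitting over a trivial or infinite cyclic group in which all peripheral subgroups are elliptic. We count a pair of pants as a surface.

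**(J4)** If $F$ is the fundamental group of a compact surface with a single boundary curve, representing $r$, then $T$ is a point.

We also use the relative form of the Paulin–Rips theorem.

**(J5)** ([GL15, Theorem 1.5].) If $U$ is rigid, then only finitely many outer automorphisms of $U$ preserve the conjugacy class of each peripheral subgroup.

**Surfaces.** These may be non-orientable, and homeomorphisms need not fix the boundary pointwise.

**(S1)** ([ZVC, §5.7].) If $\Sigma$ is a compact surface with boundary and $\chi(\Sigma)<0$, then an outer automorphism of $\pi_1\Sigma$ preserving the conjugacy class of each boundary subgroup is induced by a homeomorphism.

**(S2)** (Baer, Epstein [Ep]; Birman [Bi], see also [Ko].) Let $S$ be compact with $\chi(S)<0$, and let $p$ be an interior point. A homeomorphism of $(S,p)$ inducing an inner automorphism of $\pi_1S$ is isotopic to the identity. It is therefore isotopic, relative to $p$, to the map pushing $p$ around a loop. The isotopy class of this push depends only on the class of the loop in $\pi_1(S,p)$.

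## 3. Reduction to one vertex

In §§3–5, $r$ is filling and not a proper power, except in the proof of Theorem A(2).

Collapsing all but one orbit of edges of $T$ and applying (F4) shows that each edge stabilizer lies in a proper free factor. By (O1),
$$\text{every edge stabilizer of $T$ meets $R$ trivially.}\tag{1}$$
So no nontrivial power of $r$ fixes an edge. Hence $r$ fixes a unique vertex $v_0$, and its stabilizer $V$ is not cyclic. Let $e_1,\dots,e_k$ represent the $V$-orbits of edges at $v_0$, with stabilizers $\langle c_i\rangle$. Let $R_0$ be the normal closure of $r$ in $V$.

By (1), replacing $V$ by $V/R_0$ in the graph of groups $F\backslash T$ gives another graph of groups. Its standard presentation shows that its fundamental group is $G$. Consequently:

* $R\cap V=R_0$, so $H=V/R_0$ is a torsion-free one-relator group;
* $R$ meets the stabilizer of every vertex outside $Fv_0$ trivially;
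* the new Bass–Serre tree is $\bar T=R\backslash T$, and $T\to\bar T$ is injective on the edges at each vertex outside $Fv_0$.

**Lemma 3.1.** *If $G$ is $\mathbb Z^2$ or the Klein bottle group, then $r$ is the boundary word of a one-holed torus or a one-holed Klein bottle with fundamental group $F$.*

*Proof.* By (O1), $n=2$. Write $G=\langle x,y\mid xyx^{-1}=y^{\pm1}\rangle$. Apply the Euclidean algorithm in $G/\langle y\rangle\cong\mathbb Z$ to find a basis of $F$ mapping to a pair $(xy^i,y^j)$. This pair generates $G$, so $j=\pm1$. It is then the image of $(x,y)$ under an automorphism of $G$. So in this basis $R$ is the normal closure of the standard relator, and (O2) applies. ∎

**Lemma 3.2.** *For $\varphi\in N$, the map $f_\varphi$ induces the identity on $\bar T$.*

*Proof.* We may assume that $T$ is not a point.

The tree $\bar T$ has no vertex of valence one. Indeed, such a vertex would lie in the orbit of the image of $v_0$, forcing $k=1$ and $H=\langle\bar c_1\rangle$. Then $G$ would be the fundamental group of the graph of groups with $v_0$ deleted. That is a subgroup of $F$, so $G$ would be free, contrary to (O4).

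Nor is $\bar T$ a line. Otherwise $G$ would act cocompactly on a line with infinite cyclic kernel. It would then be torsion-free and virtually $\mathbb Z^2$, hence $\mathbb Z^2$ or the Klein bottle group. This contradicts Lemma 3.1 and (J4).

The automorphism of $\bar T$ induced by $f_\varphi$ commutes with the cocompact action of $G$. So it has bounded displacement and fixes every end. There are at least three ends, so it fixes a vertex. Every other vertex lies on a ray from this vertex to an end, and is therefore fixed. ∎

Put $N_0=\{\varphi\in N:\varphi(V)=V\}$. These are the $\varphi\in N$ with $f_\varphi(v_0)=v_0$. Let $N_V$ be the group of all $\alpha\in\mathrm{Aut}(V)$ such that

* $\alpha(x)\equiv x\bmod R_0$ for all $x\in V$, and
* for each $i$, $\alpha(c_i)=s_ic_is_i^{-1}$ with $s_i\in R_0$.

**Proposition 3.3.** *We have $N=\mathrm{Inn}_R\cdot N_0$, and restriction to $V$ is an isomorphism $N_0\to N_V$.*

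*Proof.* For $\varphi\in N$, Lemma 3.2 gives $f_\varphi(v_0)\in Rv_0$. This proves the first assertion.

If $\varphi\in N_0$, the same lemma gives $f_\varphi(e_i)=s_ie_i$ with $s_i\in R\cap V=R_0$. Thus $\varphi(c_i)=s_ic_i^{\pm1}s_i^{-1}$. The exponent is $+1$ because $\bar c_i$ has infinite order. So $\varphi|_V\in N_V$.

*Surjectivity.* View $F$ as the group of loops at $v_0$ in the path group of $F\backslash T$, with each $e_i$ oriented away from $v_0$. The relation for $e_i$ is $c_i=e_ic_i'e_i^{-1}$, where $c_i'$ lies in a different vertex group by (J2). Given $\alpha\in N_V$, act by $\alpha$ on $V$, send $e_i$ to $s_ie_i$, and fix all other vertex groups and edge letters. This preserves the relations and is invertible. It restricts to an element of $N_0$ extending $\alpha$.

*Injectivity.* Suppose $\varphi|_V=\mathrm{id}$, and put $f=f_\varphi$. Each $s_i$ commutes with $c_i$, so $s_i\in\langle c_i\rangle\cap R=1$. Hence $f$ fixes every edge at $v_0$.

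We show by induction on the distance from $v_0$ that $f$ fixes every edge at every vertex $u$. By the inductive hypothesis, $f$ fixes $u$ and one edge at $u$.

If $u\notin Fv_0$, the edges at $u$ have distinct images in $\bar T$, so $f$ fixes them all by Lemma 3.2.

If $u=gv_0$, write the fixed edge as $ge$ with $e$ at $v_0$. Then $ge=f(ge)=\varphi(g)e$. So $g^{-1}\varphi(g)$ lies in $R$ and fixes $e$, and (1) gives $\varphi(g)=g$. Hence $f$ fixes every edge at $u$.

This completes the induction, and it also shows that $\varphi(g)=g$ for every $g\in F$. ∎

We identify $N_0$ with $N_V$. If $\varphi\in N_0$ and $\varphi(r)=g^{-1}r^{\pm1}g$, then $g$ fixes $v_0$. Thus $\delta(N)=\delta(N_V)\le H$.

## 4. Injectivity of $\delta$

Write $[x]$ for the class of $x\in V$ in $V^{ab}$. For every $\alpha\in N_V$,
$$(\alpha-1)V^{ab}\subseteq\mathbb Z[r].\tag{2}$$

**Lemma 4.1.** *If $V$ is rigid, every $\alpha\in N_V$ of sign $+1$ is an inner automorphism of $V$.*

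*Proof.* Since $\alpha[r]=[r]$, (2) gives $(\alpha-1)^2=0$ on $V^{ab}$. By (J5), $\alpha$ has finite order in $\mathrm{Out}(V)$. A unipotent integer matrix of finite order is the identity. So $\alpha$ is inner by (F2). ∎

**Lemma 4.2.** *In the surface case $\delta(N_V)=H$, and every $\alpha\in N_V$ with $\alpha(r)=r$ is an inner automorphism of $V$.*

*Proof.* Write $S=\Sigma\cup\Delta$, where $\Delta$ is a disc with centre $p$. Choose a base point $o$ in the interior of $\Sigma$. Choose paths $\beta_0,\dots,\beta_k$ from $o$ to the boundary curves which define $r,c_1,\dots,c_k$. We use $\beta_0$ to identify $\pi_1(S,p)$ with $H$.

Given $\gamma\in H$, push $\Delta$ around a loop representing $\gamma$, by an isotopy of $S$ fixing $o$ and $\partial S$. The final homeomorphism $h$ preserves $\Sigma$ and induces an automorphism $\alpha_\gamma$ of $V$.

The isotopy shows that $\alpha_\gamma$ is trivial modulo $R_0$. It also shows that $h(\beta_i)\beta_i^{-1}\in R_0$ for $i\ge1$. So $\alpha_\gamma\in N_V$. In $S$, the path $h(\beta_0)$ is homotopic to $\beta_0$ followed by the track of $\Delta$. So $\delta(\alpha_\gamma)=\gamma^{-1}$, which proves the first assertion.

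Now let $\alpha\in N_V$ fix $r$.

Suppose $V$ has rank at least three. Then $\chi(S)<0$ and $Z(H)=1$. Realize the outer class of $\alpha$ by a homeomorphism of $\Sigma$, using (S1), and extend it to $(S,p)$. By (S2), $\alpha=\mathrm{ad}_g\alpha_\gamma$ for some $g\in V$ and $\gamma\in H$. Both $\alpha$ and $\alpha_\gamma$ act trivially on $H$, so $\bar g\in Z(H)=1$. Then $1=\delta(\alpha)=\gamma^{-1}$. So the push is trivial and $\alpha$ is inner.

Suppose $V$ has rank two. If $k\geq1$, then $S$ is an annulus or a Möbius band. So $H\cong\mathbb Z$, and $[r]$ and $[c_1]$ are linearly independent. Both are fixed by $\alpha$, so $\alpha$ is inner by (F1). If $S$ is a torus, then $[r]=0$, and $\alpha$ is inner by (2) and (F1).

In the remaining case $S$ is a Klein bottle, $V=F(x,y)$ and $r=xyx^{-1}y$. The automorphism $\tau:x\mapsto xy,\ y\mapsto y$ fixes $r$. By (2) and (F1), $\alpha=\mathrm{ad}_g\tau^j$ for some $g$ and $j$. Then $g$ centralizes $r$, so $g\in\langle r\rangle$. Hence $\tau^j$ is trivial modulo $R_0$. This gives $\bar y^j=1$, so $j=0$. ∎

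**Theorem 4.3.** *If $\varphi\in N$ and $\varphi(r)=r^{\pm1}$, then $\varphi$ is conjugation by a power of $r$. Consequently $\ker\delta=\mathrm{Inn}_R$.*

*Proof.* Suppose $\varphi(r)=r$. Since $r$ fixes only $v_0$, we have $\varphi\in N_0$. By Lemmas 4.1 and 4.2, $\varphi|_V$ is inner. It fixes $r$, so it is conjugation by some $r^j$. By Proposition 3.3, $\varphi=\mathrm{ad}_{r^j}$ on all of $F$.

Suppose $\varphi(r)=r^{-1}$. By the first case, $\varphi^2=\mathrm{ad}_{r^j}$. Conjugating by $\varphi$ gives $\mathrm{ad}_{r^j}=\mathrm{ad}_{r^{-j}}$. So $j=0$ and $\varphi$ has order two. By (F3), $R$ contains $x^2$ or $xy^{-1}$ for distinct elements $x,y$ of some basis. This contradicts (O1), so this case does not occur.

Finally, if $\delta(\varphi)=1$, then $\mathrm{ad}_s\varphi$ sends $r$ to $r^{\pm1}$ for some $s\in R$. Hence $\varphi\in\mathrm{Inn}_R$. ∎

**Proof of Theorem A(2).** Let $r=w^m$, with $m\ge2$ and $w$ not a proper power. Then $w$ is filling. Let $\varphi\in N$.

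By (O2) and uniqueness of roots, $\varphi(w)=g^{-1}w^{\pm1}g$. In $G$ this says that $\bar g$ normalizes $\langle\bar w\rangle$. By (O3), $g\in\langle w\rangle R$. After composing with an element of $\mathrm{Inn}_R$, we may therefore assume $\varphi(w)=w^{\pm1}$.

The automorphism $\varphi$ is also trivial modulo the normal closure of $w$. Theorem 4.3, applied to $w$, gives $\varphi=\mathrm{ad}_{w^j}$. So $\bar w^j$ is central in $G$. Since $G$ is infinite and $\langle\bar w\rangle$ is finite and malnormal, $\bar w^j=1$. Thus $\varphi\in\mathrm{Inn}_R$. ∎

## 5. The image in the rigid case

Theorem 4.3 and Lemma 4.2 prove Theorem A(1) in the surface case. Assume now that $V$ is rigid, and put $P=Z(H)\cap\bigcap_i\langle\bar c_i\rangle$.

The centralizer of $c_i$ in $V$ is $\langle c_i\rangle$. So for $z\in V$ we have $\mathrm{ad}_z\in N_V$ if and only if $\bar z\in P$, and then $\delta(\mathrm{ad}_z)=\bar z^{-1}$. By Lemma 4.1, the elements of $N_V$ of sign $+1$ have image exactly $P$.

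By (O5), $P=1$ if $V$ has rank at least three. Clearly $P$ is cyclic if $k\ge1$. If $k=0$, then $H=G$ is non-abelian by (O4) and Lemma 3.1, so $P$ is cyclic by (O5).

It remains to exclude the sign $-1$. We need a ping-pong lemma.

**Lemma 5.1.** *Let $Q$ be an infinite group with trivial centre, acting without inversions on a tree with finite cyclic vertex stabilizers. Let $g\in Q$ have order two.*

*(a) If $Q=\langle M,g\rangle$, where $M$ is abelian and contains a nontrivial element of finite order, then $Q=M*\langle g\rangle$.*

*(b) If $Q=\langle x,g\rangle$, then $Q=\langle x\rangle*\langle g\rangle$ or $Q=\langle xg\rangle*\langle g\rangle$.*

*Proof.* A cyclic group has at most one involution, so distinct involutions have disjoint fixed trees. Collapse the fixed tree of each conjugate of $g$ to a point. In the resulting tree $Y$, the element $g$ fixes a single vertex $p$, and the stabilizer of $p$ centralizes $g$.

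Suppose $Q=\langle M,g\rangle$ with $M$ abelian. No nontrivial element of $M$ fixes $p$, since it would be central.

Suppose also that $M$ preserves a subtree not containing $p$. Removing the edge at $p$ which points towards this subtree leaves two half-trees, $Y_1\ni p$ and $Y_2$. Then $gY_2\subset Y_1$, and $mY_1\subset Y_2$ for $1\ne m\in M$. The ping-pong lemma gives $Q=M*\langle g\rangle$ if $|M|\geq3$. If $|M|=2$, the same holds because an infinite group generated by two involutions is their free product.

For (a), use the fixed tree of a nontrivial torsion element of $M$.

For (b), use the fixed tree or axis of $x$ or of $xg$. This works unless both elements are hyperbolic with axes through $p$. In that case, let $e$ and $e'$ be the edges at $p$ pointing towards $xp$ and $x^{-1}p$. The axis of $x$ gives $e\ne e'$, and the axis of $xg$ gives $e\neq ge'$. Since $g$ fixes no edge, the four edges $e,e',ge,ge'$ are distinct.

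View $\mathbb Z*\mathbb Z/2$ as an HNN extension of $\mathbb Z/2$ over the trivial group, mapped onto $Q$ by $x$ and $g$. Consider the equivariant map from its Bass–Serre tree to $Y$ which sends the base vertex to $p$ and edges to geodesics. It is locally injective, hence injective. Therefore $Q=\langle x\rangle*\langle g\rangle$. ∎

**Proposition 5.2.** *If $V$ is rigid, no element of $N_V$ has sign $-1$.*

*Proof.* Suppose $\alpha\in N_V$ has sign $-1$. By Theorem 4.3, $\delta(\alpha)\ne1$. As $H$ is torsion-free, $1\neq\delta(\alpha^2)\in P$. So $Z(H)\ne1$ and $V$ has rank two.

Since $r$ is not conjugate to $r^{-1}$, $\alpha$ is not inner. By (F1) and (2), $[r]\neq0$, and $\alpha$ acts on $V^{ab}$ with eigenvalues $1$ and $-1$. In particular $H^{ab}\not\cong\mathbb Z^2$.

If $H$ is not cyclic, it is a tree product of cyclic groups as in (O5). We check that Lemma 5.1 then applies to $Q=H/Z(H)$. The centre of $H$ acts trivially on the Bass–Serre tree. So $Q$ acts with finite cyclic vertex stabilizers and without a global fixed point, and $Q$ is infinite. There is a homomorphism $H\to\mathbb Q$ which is injective on the vertex groups, and hence on $Z(H)$. Thus no nontrivial commutator is central in $H$, and $Z(Q)=1$. We use the same letters for elements of $V$ and their images in $Q$.

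*Step 1. We may assume that $\alpha$ fixes a primitive element $c$ of $V$, and that every $c_i$ is conjugate to $c^{\pm1}$.*

Suppose $k\ge1$. Each $c_i$ lies in a proper free factor $F'$ of $F$. Then $F'\cap V$ is a free factor of $V$ not containing $r$, so it is cyclic. By (J2), $c_i$ is primitive in $V$. All the $[c_i]$ lie in the $1$-eigenspace of $\alpha$, so by (F1) each $c_i$ is conjugate to $c_1^{\pm1}$. After composition with $\mathrm{ad}_{s_1}^{-1}$, $\alpha$ fixes $c=c_1$.

Suppose $k=0$. Then $V=F$, and $H=G$ is not cyclic. A reflection in $GL_2(\mathbb Z)$ is conjugate to a diagonal matrix or a permutation matrix. So the outer class of $\alpha$ contains an involution $\sigma$ of one of the two forms below. It induces an inner automorphism of $H$, that is, an element $g\in Q$ with $g^2=1$. In both cases (O1) shows that $\sigma\notin N$, so $g\neq1$.

* *$\sigma(c)=c$ and $\sigma(b)=b^{-1}$ for a basis $c,b$.* In $Q$, $g$ commutes with $c$ and $(gb)^2=1$. Also $gb\ne1$, since $Q$ is not abelian. Lemma 5.1(a) gives $Q=\langle c,g\rangle*\langle gb\rangle$. Killing $c$ gives $(\langle c,g\rangle/\langle c\rangle)*\mathbb Z/2$. This quotient is generated by $b$, so $g\in\langle c\rangle$.

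* *$\sigma$ interchanges the elements of a basis $x,y$.* Then $Q=\langle x,gxg\rangle$, so no nontrivial homomorphism $Q\to\mathbb Z/2$ kills $x$. By Lemma 5.1(b), this forces $Q=\langle xg\rangle*\langle g\rangle$ with $xg$ of finite odd order. Put $c=xy$. In $Q$ we have $c=(xg)^2$, so $xg\in\langle c\rangle$. The automorphism $\mathrm{ad}_x\sigma$ fixes $c$ and induces the inner automorphism $xg$.

In both cases, some representative of the outer class of $\alpha$ fixes $c$ and induces conjugation by some $\bar c^{\,j}$ on $H$. Its composite with $\mathrm{ad}_{c^{-j}}$ lies in $N_V$, has sign $-1$, and fixes $c$. This completes Step 1.

Extend $c$ to a basis $c,b$. By (F1), $\alpha(b)=c^ib^{-1}c^j$ for some $i,j$. As $\alpha$ acts trivially on $H$, we get $(\bar b\bar c^{-j})^2=\bar c^{\,i-j}$. After replacing $b$ by $bc^{-j}$, we have
$$\bar b^2\in\langle\bar c\rangle .$$

*Step 2. After multiplying $b$ by a power of $c$, the subgroup $R_0$ is the normal closure of $b$ or of $b^2c^{-l}$ for some $l$.*

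If $H\cong\mathbb Z$, then $\langle\bar c\rangle$ has index one or two. We can then arrange $\bar b=1$ or $\bar b^2=\bar c$ respectively, and this relation defines $H$.

Otherwise, $\bar b^2$ is a nontrivial central element. So in $Q$ the element $b$ has order two, and $c$ has some finite order $l\geq2$. By Lemma 5.1(a), $Q=\langle c\rangle*\langle b\rangle$. Hence $Z(H)=\langle\bar c^{\,l},\bar b^2\rangle=\langle\bar c^{\,l}\rangle$.

Write $\bar b^2=\bar c^{\,lj}$. Multiplying $b$ by a power of $c^l$, we may assume $j\in\{0,1\}$. Since $H$ is torsion-free and not cyclic, $j=1$. The surjection $\langle b,c\mid b^2=c^l\rangle\to H$ is injective on the central subgroup $\langle c^l\rangle$, and it induces an isomorphism of the quotients by this subgroup. So it is an isomorphism. This completes Step 2.

By (O2), $r^{\pm1}$ is conjugate in $V$ to $b$ or to $b^2c^{-l}$. Accordingly,
$$V=\langle c\rangle*\langle b\rangle\qquad\text{or}\qquad V=\langle c,b^2\rangle*_{\langle b^2\rangle}\langle b\rangle$$
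is a nontrivial splitting in which $r$ and all the $c_i$ are elliptic. This contradicts rigidity. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem B

Suppose $R$ contains a pinched element $s\neq1$. We construct a nontrivial $\varphi\in N$ which fixes a free factor $A$ of rank at least two pointwise. Such an automorphism is not inner, so $K\ne1$.

* Let $s=uv$ with $F=A*B$. We may assume that $u\neq1$ and that $A$ has rank at least two. If $u$ and $v$ are both nontrivial, this follows by symmetry, as $n\geq3$. Otherwise, take $A$ to be a free factor of rank $n-1$ containing $s$. Let $\varphi$ be the identity on $A$ and $\mathrm{ad}_{uv}$ on $B$. This is a composite of two partial conjugations. It is nontrivial because $uv\notin B$.
* If $s=tut^{-1}v$, let $\varphi$ fix $A$ and send $t$ to $vtu$.
* If $s=tutv$, let $\varphi$ fix $A$ and send $t$ to $u^{-1}t^{-1}v^{-1}$.

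Conversely, suppose $K\ne1$. If $r$ is not filling, it is itself pinched. So assume that $r$ is filling. By Theorem A it is not a proper power, and $P\ne1$.

By the normal form theorem, an element of translation length at most two in a nontrivial one-edge free splitting of $F$ is pinched. (In the HNN case, elements of length zero or one lie in proper free factors.)

It therefore suffices to find a nontrivial one-edge free splitting of $V$ in which all $c_i$ are elliptic and some nontrivial element of $R_0$ has length at most two. Indeed, refine $T$ at $v_0$ by this splitting and collapse the old edges. This gives a one-edge free splitting of $F$ with the same translation lengths on $V$.

In the surface case, $\Sigma$ is neither a disc nor an annulus. So it contains an essential embedded arc with both ends on the boundary curve $r$. In the dual free splitting, the $c_i$ are elliptic and $r$ has length at most two.

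In the rigid case, $V$ has rank two. Since $n\ge3$, we have $k\ge1$. By (F5), some vertex group splits freely relative to its incident edge groups. It must be conjugate to $V$, since otherwise $r$ would be elliptic in a nontrivial free splitting of $F$. So $V$ has a basis $a,b$ such that $c_1$ is conjugate to $a$, and each $c_i$ is conjugate to $a^{\pm1}$ or $b^{\pm1}$.

Choose $1\ne z\in P$. Since $z$ is central in $H$, we have $z=\bar a^{\,i}$ for some $i\ne0$. If some edge group is conjugate to $\langle b\rangle$, then also $z=\bar b^{\,j}$. In that case $a^ib^{-j}\in R_0$ has length two in $\langle a\rangle*\langle b\rangle$. Otherwise, use the HNN splitting of $V$ with vertex group $\langle a\rangle$ and stable letter $b$. In it, $ba^ib^{-1}a^{-i}\in R_0$ has length two. ∎

## 7. Proof of Theorem C

Let $R_A$ be the normal closure of $r$ in $A$, and put $C=A/R_A$. Then $G=C*B$.

### Reduction to $N\cap E$

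Let $\varphi\in N$, with $\varphi(r)=g^{-1}r^{\pm1}g$. By minimality of $A$, we have $\varphi(A)=g^{-1}Ag$.

If $r$ is not primitive, then $C\neq1$. The element $\bar g$ normalizes the free factor $C$, so $g\in AR$. Modulo $\mathrm{Inn}_R$ we may thus assume $\varphi(A)=A$. Then $\varphi|_A$ defines an element $\nu\in N_A$, and $\varphi\nu^{-1}\in N\cap E$.

If $r$ is primitive, then $A=\langle r\rangle$ and $F=BR$. Modulo $\mathrm{Inn}_R$ we may assume $g\in B$. Let $\nu$ fix $B$ and send $r$ to $\varphi(r)$. Then $\nu$ is a product of the listed generators, and $\nu^{-1}\varphi\in N\cap E$.

It remains to prove $N\cap E\le L$, the reverse inclusion being clear. We use Armstrong's method [Ar] of finding generators from an action with simply connected quotient. Bestvina, Bux and Margalit [BBM] used outer space in a similar way for the Torelli subgroup of $\mathrm{Out}(F_n)$.

### Relative outer space

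Let $D$ be $A$ or $C$. A *marked graph* consists of:

* a finite connected graph $\Gamma$ with a base vertex $o$, all other vertices having valence at least three;
* an isomorphism $\mu:D*\pi_1(\Gamma,o)\to D*B$ which is the identity on $D$.

A family $(d_h)$ of elements of $D$, indexed by the half-edges at $o$, defines a *twist* of $D*\pi_1(\Gamma,o)$. This automorphism is the identity on $D$. If a loop $\ell$ meets $o$ only at its ends, leaving along $h$ and returning along $h'$, then the twist sends $\ell$ to $d_h\ell d_{h'}^{-1}$.

Two marked graphs are equivalent if they differ by a based graph isomorphism and a twist. Collapsing forests partially orders the equivalence classes. Let $X_D$ be the order complex. A simplex of $X_D$ is an equivalence class of marked graphs equipped with a chain of forests.

The complex $X_D$ is contractible. For $D\ne1$ it is the spine of the Guirardel–Levitt outer space of $D*B$ relative to $D$ [GL07a, GL07b]. For $D=1$ it is the spine of the based outer space [HV]; allowing separating edges does not change its homotopy type.

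The group $E$ acts on $X_A$ by changing markings. Reduction modulo $r$ gives a simplicial map $X_A\to X_C$ which preserves the dimension of each simplex.

**Claim.** *This map identifies $X_C$ with the quotient of $X_A$ by $N\cap E$.*

Call a marking over $C$ *liftable* if it is the reduction of a marking over $A$. Twists lift, so liftability depends only on the equivalence class. It is unchanged by collapsing or expanding a forest, because a collapse induces an isomorphism of fundamental groups. Since $X_C$ is connected, every marking is liftable. So every simplex lifts.

Suppose two simplices of $X_A$ have the same image. After lifting a twist, we may represent them by the same graph and forests, with markings $\mu,\mu'$ that agree modulo $r$. Then $\mu'\mu^{-1}\in N\cap E$ carries one simplex to the other. Conversely, $N\cap E$ does not change reductions. This proves the claim.

### Vertex stabilizers

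Let $W$ be the subgroup of $N\cap E$ generated by its vertex stabilizers. It is normal. The group $(N\cap E)/W$ acts freely on the connected complex $W\backslash X_A$, with simply connected quotient $X_C$. Hence $W=N\cap E$.

So let $\varphi\in N\cap E$ fix a vertex $(\Gamma,\mu)$. Then $\mu^{-1}\varphi\mu$ is the product of a twist $(d_h)$ and an automorphism induced by a symmetry of $(\Gamma,o)$. Killing $A$ shows that the second factor is trivial.

Every half-edge $h$ at $o$ begins a homotopically nontrivial loop $\ell$ which meets $o$ only at its ends. The equation $\bar d_h\ell\bar d_{h'}^{-1}=\ell$ in $C*\pi_1(\Gamma,o)$ then gives $d_h\in R_A$.

A maximal tree of $\Gamma$ provides a basis of $\pi_1(\Gamma,o)$ consisting of such loops. Hence $\varphi$ is conjugate in $E$ to a product of automorphisms $t_i\mapsto t_is$ and $t_i\mapsto st_i$ with $s\in R_A$.

These all lie in $L$. Conjugating $t_1\mapsto t_1r$ by the automorphisms $t_1\mapsto t_1a$, $a\in A$, gives every $t_1\mapsto t_1ara^{-1}$. These generate all $t_1\mapsto t_1s$ with $s\in R_A$. Conjugating by permutations and inversions of the $t_i$ gives the rest. Thus $N\cap E=L$. ∎

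## 8. Proof of Corollary D

The kernel of $\mathrm{Out}(F,r)\to\mathrm{Out}(G)$ is $N/(N\cap\mathrm{Inn}(F))$. An inner automorphism $\mathrm{ad}_g$ lies in $N$ exactly when $\bar g\in Z(G)$. So Theorem A identifies the kernel with $P/Z(G)$.

Suppose $\pi(r)\ne2$. Linton [Li] proved that $G$ is then hyperbolic, with every finitely generated subgroup quasiconvex. By (O3), nontrivial torsion elements of $G$ have finite centralizers. By (O4), $G$ is freely indecomposable and not infinite cyclic.

For a group with these properties, Kapovich and Weidmann [KW, Theorem 1.3] proved that every generating $n$-tuple is Nielsen equivalent to a conjugate of a tuple of uniformly bounded length. Conjugating a generating tuple does not change its Nielsen class, since it is realized by an inner automorphism of $F$. So $G$ has finitely many Nielsen classes of generating $n$-tuples.

The group $\mathrm{Aut}(G)$ permutes these classes, and the stabilizer of the class of the given generators is the image of $\rho$. This image therefore has finite index.

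Finally, if $r=w^m$ with $m\ge2$, then $\pi(r)=1$, $P=1$ and $\mathrm{Out}(F,r)=\mathrm{Out}(F,w)$. ∎
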